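\documentclass[a4paper]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ComMag}{\mathrm{ComMag}}

\title[The symmetric product of anti-pre-Lie algebras]{The symmetric product of anti-pre-Lie algebras is not magmatic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that the symmetric product of every anti-pre-Lie algebra satisfies an identity of degree six that does not follow from commutativity. This disproves a conjecture of Bai, Dotsenko, Liu and Wang. More generally, we determine all alternating identities between products of multiplication operators of anti-pre-Lie algebras.
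\end{abstract}

\maketitle

\section{Introduction}
Fix a field $K$ of characteristic zero. An anti-pre-Lie algebra is a $K$-vector space $V$ with a bilinear product $\circ$ such that
\begin{align}
a\circ(b\circ c)-b\circ(a\circ c)&=[b,a]\circ c,\label{eq:apl1}\\
[a,b]\circ c+[b,c]\circ a+[c,a]\circ b&=0\label{eq:apl2}
\end{align}
for all $a,b,c\in V$, where $[a,b]=a\circ b-b\circ a$. The notion is due to Liu and Bai \cite{LiuBai}. The commutator is a Lie bracket, and \eqref{eq:apl1} says that the negatives of the left multiplications represent it. The other half of the product is the symmetric product
\[
a\cdot b=a\circ b+b\circ a.
\]

Let $\cS$ be the suboperad of the anti-pre-Lie operad generated by the symmetric product. Thus $\cS(n)$ is spanned by the multilinear $\cdot$-monomials in the free anti-pre-Lie algebra on $n$ generators. Let $\ComMag$ be the commutative magmatic operad, which is freely generated by one commutative binary operation and has $\dim\ComMag(n)=(2n-3)!!$. By construction we have a surjection
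\begin{equation}\label{eq:the map}
\ComMag\longrightarrow\cS .
\end{equation}

For pre-Lie algebras the analogous map is an isomorphism, by a theorem of Bergeron and Loday \cite{BergeronLoday}. The anti-pre-Lie operad was studied recently by Bai, Dotsenko, Liu and Wang \cite{BDLW}. They proved that the commutator satisfies the standard Lie identity of degree five \cite[Theorem~2.8]{BDLW}. For the symmetric product they found by computer that there is no identity beyond commutativity in degrees at most five, and they conjectured that \eqref{eq:the map} is an isomorphism \cite[Conjecture~4.2]{BDLW}. We show that the conjecture fails in the next degree.

\begin{thm}\label{thm:main 1}
Every anti-pre-Lie algebra satisfies
\begin{equation}\label{eq:identity}
\sum_{\sigma\in S_5}\sgn(\sigma)\;
a_{\sigma(1)}\cdot\bigl(a_{\sigma(2)}\cdot\bigl(a_{\sigma(3)}\cdot\bigl(a_{\sigma(4)}\cdot(a_{\sigma(5)}\cdot b)\bigr)\bigr)\bigr)=0 .
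\end{equation}
The left-hand side is nonzero in $\ComMag(6)$. Hence \eqref{eq:the map} is not injective.
\end{thm}

In view of the computation in \cite{BDLW}, the lowest degree of an identity not implied by commutativity is exactly six. We shall also see in Section~\ref{sec:growth} that $\cS(n)$ is exponentially smaller than $\ComMag(n)$. We do not determine a full set of defining relations for $\cS$.

\begin{ex}
The product $a\circ b=ab'+2a'b$ makes $K[t]$ an anti-pre-Lie algebra, with $[a,b]=a'b-ab'$ and $a\cdot b=3(ab)'$. Up to a scalar, this symmetric product is that of a Novikov algebra, so it already satisfies an identity of degree four, found by Dzhumadil'daev \cite{Dzhumadildaev}. By the computation just quoted, that identity does not extend to general anti-pre-Lie algebras.
\end{ex}

\subsection{Reduction to an algebra on two generators}\label{sec:reduction}
For an element $a$ of an anti-pre-Lie algebra $V$ define operators on $V$ by
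\[
L_a(b)=a\circ b,\qquad R_a(b)=b\circ a,\qquad D_a=L_a-R_a=[a,-].
\]
Write $M^x_a=L_a$ and $M^y_a=D_a$. To a word $w=w_1\cdots w_n$ in letters $x,y$ we attach the operator
\[
\Alt_w(a_1,\dots,a_n)=\sum_{\sigma\in S_n}\sgn(\sigma)\,
M^{w_1}_{a_{\sigma(1)}}\cdots M^{w_n}_{a_{\sigma(n)}} .
\]
By linearity this defines $\Alt_p$ for every $p$ in the degree $n$ part $K\langle x,y\rangle_n$ of the free associative algebra. Consider the graded algebra
\begin{equation}\label{eq:O}
\cO=K\langle x,y\rangle/I,\qquad I=\bigl(xy-x^2-y^2,\ \ x^2y+xy^2\bigr).
\end{equation}
Theorem~\ref{thm:main 1} is a special case of the following classification.

\begin{thm}\label{thm:main 2}
Let $p\in K\langle x,y\rangle_n$. Then $\Alt_p$ vanishes identically on all anti-pre-Lie algebras if and only if $p\in I$. The algebra $\cO$ has the basis
\begin{equation}\label{eq:basis}
1,\qquad x,\ y,\qquad x^2,\ yx,\ y^2,\qquad x^3,\ yx^2,\ y^2x,\qquad y^2x^2 .
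\end{equation}
In particular, $\Alt_p=0$ whenever $n\geq5$.
\end{thm}

Indeed, symmetric multiplication by $a$ is the operator $L_a+R_a=2L_a-D_a$. The left-hand side of \eqref{eq:identity} is therefore $\Alt_p(a_1,\dots,a_5)(b)$ for $p=(2x-y)^5$, and it vanishes by Theorem~\ref{thm:main 2}. On the other hand, $\ComMag(6)$ has a basis of non-planar rooted binary trees with leaves $a_1,\dots,a_5,b$. In the tree of the term indexed by $\sigma$, the leaves branching off the path from the root to $b$ are $a_{\sigma(1)},\dots,a_{\sigma(5)}$, in this order. So the $120$ trees are distinct, and their signed sum is nonzero.

To prove Theorem~\ref{thm:main 2} we combine the alternating variables into one odd element, and apply the axioms to this element and to its square. The device is classical. It is used in Rosset's proof of the Amitsur--Levitzki theorem \cite{Rosset}, and in the study of skew-symmetric identities through free superalgebras on one odd generator, see for instance \cite{Shestakov}.

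\section{The algebra \texorpdfstring{$\cO$}{O}}

\subsection{Two odd operators}

\begin{lemma}\label{lem:operators}
In an anti-pre-Lie algebra the commutator satisfies the Jacobi identity, and for all elements $u,v$ one has
\begin{align}
[L_u,L_v]&=-L_{[u,v]},\label{eq:LL}\\
[D_u,D_v]&=D_{[u,v]},\label{eq:DD}\\
L_uD_v-L_vD_u&=-R_{[u,v]}.\label{eq:LD}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{eq:LL} restates \eqref{eq:apl1}. Summing \eqref{eq:apl1} over the cyclic permutations of $a,b,c$ and using \eqref{eq:apl2}, we get
\begin{equation}\label{eq:cyclic}
a\circ[b,c]+b\circ[c,a]+c\circ[a,b]=0 .
\end{equation}
Read as an operator applied to $c$, with $a=u$ and $b=v$, this is \eqref{eq:LD}. The difference of \eqref{eq:cyclic} and \eqref{eq:apl2} is the Jacobi identity, which gives \eqref{eq:DD}.
\end{proof}

Let $\Lambda$ denote the exterior algebra on generators $\theta_1,\dots,\theta_n$. All tensor products of algebras below are ordinary ones, with no sign rule.

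\begin{prop}\label{prop:vanishing}
If $p\in I$ is homogeneous of degree $n$, then $\Alt_p=0$ on every anti-pre-Lie algebra $V$.
\end{prop}
\begin{proof}
Given $a_1,\dots,a_n\in V$, define elements of $\Lambda\otimes\End(V)$ by
\[
X=\sum_i\theta_i\otimes L_{a_i},\qquad Y=\sum_i\theta_i\otimes D_{a_i}.
\]
For any $p\in K\langle x,y\rangle_n$ we have
\[
p(X,Y)=\theta_1\cdots\theta_n\otimes\Alt_p(a_1,\dots,a_n).
\]
It thus suffices to check that $X$ and $Y$ satisfy the two relations in \eqref{eq:O}.

By \eqref{eq:LL} and \eqref{eq:DD}, the squares of $X$ and $Y$ are again built from single multiplication operators:
\begin{equation}\label{eq:squares}
X^2=-\sum_{i<j}\theta_i\theta_j\otimes L_{[a_i,a_j]},\qquad
Y^2=\sum_{i<j}\theta_i\theta_j\otimes D_{[a_i,a_j]}.
\end{equation}
Since $-R_u=-L_u+D_u$, equation \eqref{eq:LD} gives
\[
XY=\sum_{i<j}\theta_i\theta_j\otimes\bigl(L_{a_i}D_{a_j}-L_{a_j}D_{a_i}\bigr)
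=-\sum_{i<j}\theta_i\theta_j\otimes R_{[a_i,a_j]}=X^2+Y^2 .
\]
Next we use \eqref{eq:squares} together with \eqref{eq:LD} for $u=a_i$ and $v=[a_j,a_k]$. As $\theta_j\theta_k$ is central in $\Lambda$, we find
\[
\begin{aligned}
XY^2+X^2Y
&=\sum_i\sum_{j<k}\theta_i\theta_j\theta_k\otimes
\bigl(L_{a_i}D_{[a_j,a_k]}-L_{[a_j,a_k]}D_{a_i}\bigr)\\
&=-\sum_i\sum_{j<k}\theta_i\theta_j\theta_k\otimes R_{[a_i,[a_j,a_k]]}.
\end{aligned}
\]
The last sum is zero by the Jacobi identity.
\end{proof}

\subsection{A basis of \texorpdfstring{$\cO$}{O}}

\begin{lemma}\label{lem:basis}
The words \eqref{eq:basis} form a basis of $\cO$. In $\cO$ one has $x^3+y^3=0$, and for any letters $w_1,\dots,w_4$
\begin{equation}\label{eq:degree four}
w_1w_2w_3w_4=
\begin{cases}
y^2x^2&\text{if $w_2=y$ and $w_3=x$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
We first show that the words \eqref{eq:basis} span. Multiplying $xy=x^2+y^2$ by $x$ on the left, respectively by $y$ on the right, gives
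\[
x^2y=x^3+xy^2,\qquad xy^2=x^2y+y^3 .
\]
Together with $x^2y=-xy^2$ these equations yield
\begin{equation}\label{eq:degree three}
x^2y=\tfrac12x^3,\qquad xy^2=-\tfrac12x^3,\qquad y^3=-x^3 .
\end{equation}
Moreover $xyx=x^3+y^2x$ and $yxy=yx^2+y^3$, so $x^3,yx^2,y^2x$ span $\cO_3$.

Now evaluate $xy^3$ in two ways by means of \eqref{eq:degree three}:
\[
-x^4=x(y^3)=(xy^2)y=-\tfrac12x(x^2y)=-\tfrac14x^4 .
\]
Hence $x^4=0$. It follows that $x^3y=\frac12x^4=0$ and $yx^3=-y^4=x^3y=0$. By \eqref{eq:degree three}, a word of length at least four therefore vanishes if it has one of the factors
\[
xxx,\qquad xxy,\qquad xyy,\qquad yyy .
\]
In a word without these factors, $xx$ can occur only as the last two letters, and $yy$ only as the first two. There are five such words of length four, and they reduce as follows:
\begin{gather*}
yxyx=y(x^2+y^2)x=0,\\
yyxy=y^2(x^2+y^2)=yyxx,\qquad xyxx=(x^2+y^2)x^2=yyxx,\\
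xyxy=(x^2+y^2)xy=yyxy .
\end{gather*}
This proves \eqref{eq:degree four}. In such a word of length five the middle three letters are $xyx$ or $yxy$. In the first case the word starts with $y$, and in the second it ends with $x$. Either way it contains $yxyx$ and vanishes. Thus $\cO_n=0$ for $n\geq5$.

We turn to linear independence. Put $r=xy-x^2-y^2$ and $s=x^2y+xy^2$. The ideal $I$ vanishes in degrees $0$ and $1$. It is spanned by $r$ in degree $2$, and by $xr,yr,rx,ry,s$ in degree $3$. So $\dim\cO_2\geq3$ and $\dim\cO_3\geq3$, and it remains to see that $y^2x^2\neq0$.

Let $\varphi$ be the linear form on $K\langle x,y\rangle_4$ that is $1$ on words with middle letters $yx$ and $0$ on all other words. No word of $r$ or $s$ contains $yx$. Hence $\varphi$ kills $w_1rw_2$, $w_1s$ and $sw_1$ for all letters $w_1,w_2$. It kills $ryw_2$ and $w_1xr$ term by term, while
\[
\varphi(rxw_2)=1-0-1=0,\qquad \varphi(w_1yr)=1-1-0=0 .
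\]
So $\varphi$ vanishes on the degree four part of $I$, and $\varphi(y^2x^2)=1$.
\end{proof}

Proposition~\ref{prop:vanishing} and the vanishing of $\cO_5$ already give Theorem~\ref{thm:main 1}. We have divided only by $2$ and $3$, so \eqref{eq:identity} also holds over fields of characteristic at least five.

\section{Proof of Theorem \ref{thm:main 2}}
It remains to show that $\Alt_p$ is not an identity when $p\notin I$. We do so by building an anti-pre-Lie algebra out of $\cO$.

\subsection{A test algebra}
Let $B=\Lambda^1\oplus\Lambda^2$ be the sum of the components of degrees one and two of $\Lambda$. Put $a\circ b=ab$ for $a,b\in\Lambda^1$, and let all other products of homogeneous elements of $B$ be zero. Thus $[a,b]=2ab$ for $a,b\in\Lambda^1$.

Let $N=\Lambda\otimes\cO$. For $a\in\Lambda^1$ and $c\in\Lambda^2$ define operators on $N$ as left multiplication by the following elements:
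\begin{equation}\label{eq:test operators}
L_a=a\otimes x,\qquad D_a=a\otimes y,\qquad
L_c=-c\otimes x^2,\qquad D_c=c\otimes y^2 .
\end{equation}
Extend linearly to $u\in B$ and set $R_u=L_u-D_u$. We extend the product of $B$ to $B\oplus N$ by
\[
u\circ m=L_u(m),\qquad m\circ u=R_u(m),\qquad m\circ m'=0
\qquad(u\in B,\ m,m'\in N).
\]

\begin{lemma}\label{lem:test}
With this product $B\oplus N$ is an anti-pre-Lie algebra.
\end{lemma}
\begin{proof}
We claim that for $u,v\in B$ the operators \eqref{eq:test operators} satisfy \eqref{eq:LL}, \eqref{eq:DD}, \eqref{eq:LD} and
\begin{equation}\label{eq:LLDD}
L_uL_v-D_vD_u=R_{v\circ u}.
\end{equation}
Equations \eqref{eq:LL} and \eqref{eq:DD} hold because elements of $\Lambda^1$ anticommute and $\Lambda^2$ is central. For the other two, take $a,b\in\Lambda^1$ and $c,c'\in\Lambda^2$ and compute
\[
\begin{array}{c|cc}
(u,v)&L_uD_v-L_vD_u&L_uL_v-D_vD_u\\\hline
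(a,b)&2ab\otimes xy&ab\otimes(x^2+y^2)\\
(a,c)&ac\otimes(xy^2+x^2y)&-ac\otimes(x^3+y^3)\\
(c,a)&-ac\otimes(xy^2+x^2y)&-ac\otimes(x^3+y^3)\\
(c,c')&0&cc'\otimes(x^4-y^4).
\end{array}
\]
Since $R_{ab}=-ab\otimes(x^2+y^2)=-ab\otimes xy$, the entries of the first row are $-R_{[a,b]}$ and $R_{b\circ a}$. The other rows vanish by \eqref{eq:O} and Lemma~\ref{lem:basis}, as do the corresponding products in $B$. This proves the claim.

All terms of \eqref{eq:apl1} and \eqref{eq:apl2} vanish if the three arguments lie in $B$, or if at least two of them lie in $N$. Suppose that exactly one argument lies in $N$, and call the other two $u,v$. If it is the third argument of \eqref{eq:apl1}, that identity is \eqref{eq:LL}. If it is the first, the identity reads $R_{u\circ v}=L_uR_v+R_vD_u$, and indeed
\[
L_uR_v+R_vD_u=(L_uL_v-D_vD_u)-(L_uD_v-L_vD_u)=R_{v\circ u}+R_{[u,v]} .
\]
The case of the second argument follows by antisymmetry. Finally, \eqref{eq:apl2} is cyclically symmetric, and for the third argument in $N$ its left-hand side is given by the operator
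\[
\begin{aligned}
L_{[u,v]}+R_uD_v-R_vD_u
&=L_{[u,v]}+(L_uD_v-L_vD_u)-[D_u,D_v]\\
&=L_{[u,v]}-R_{[u,v]}-D_{[u,v]},
\end{aligned}
\]
which is zero.
\end{proof}

\subsection{End of the proof}
Let $p\in K\langle x,y\rangle_n$, with class $\bar p\in\cO$. In the algebra of Lemma~\ref{lem:test} we have
\[
\Alt_p(\theta_1,\dots,\theta_n)(1\otimes1)=n!\;\theta_1\cdots\theta_n\otimes\bar p .
\]
This is nonzero if $p\notin I$. Together with Proposition~\ref{prop:vanishing} and Lemma~\ref{lem:basis}, this proves Theorem~\ref{thm:main 2}. \hfill\qed

\section{Other products and the growth of \texorpdfstring{$\cS$}{S}}
We finish with two consequences of the results above.

\subsection{Linear combinations of the two products}

\begin{cor}\label{cor:mutations}
Let $\lambda,\mu\in K$ and put $a*b=\lambda\,a\circ b+\mu\,b\circ a$. The identity
\[
\sum_{\sigma\in S_n}\sgn(\sigma)\;a_{\sigma(1)}*\bigl(a_{\sigma(2)}*(\cdots*(a_{\sigma(n)}*b)\cdots)\bigr)=0
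\]
holds in all anti-pre-Lie algebras for $n\geq5$. For $n=4$ it does so if and only if $\lambda\mu(\lambda+\mu)=0$.
\end{cor}
\begin{proof}
The left-hand side is $\Alt_p(a_1,\dots,a_n)(b)$ for $p=\bigl((\lambda+\mu)x-\mu y\bigr)^n$. By \eqref{eq:degree four} we have $(\alpha x+\beta y)^4=\alpha\beta(\alpha+\beta)^2\,y^2x^2$ in $\cO$. For $n=4$ the class of $p$ is therefore $-\lambda^2\mu(\lambda+\mu)\,y^2x^2$. Now apply Theorem~\ref{thm:main 2}.
\end{proof}

For $\lambda=-\mu=1$ and $n=4$ we recover the standard identity for the commutator from \cite{BDLW}. For $\lambda=\mu=1$ the corresponding identity of degree five fails, in agreement with the computer calculation reported there.

\subsection{An exponential gap}\label{sec:growth}

\begin{prop}\label{prop:growth}
For all $n\geq2$,
\[
\frac{\dim\cS(n)}{\dim\ComMag(n)}\leq4n^2\Bigl(\frac{420}{421}\Bigr)^n .
\]
\end{prop}
\begin{proof}
Let $e_k$ be the number of permutations of $k$ letters with no five consecutive decreasing entries. By a formula of David and Barton \cite{DavidBarton},
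\[
E(u):=\sum_{k\geq0}e_k\frac{u^k}{k!}=\frac1{F(u)},\qquad
F(u)=\sum_{j\geq0}\Bigl(\frac{u^{5j}}{(5j)!}-\frac{u^{5j+1}}{(5j+1)!}\Bigr).
\]
On $[0,1]$ each summand of the entire function $F$ is nonnegative, and $F$ is positive. By Pringsheim's theorem the series $E$ converges there. Keeping only the summands $j=0,1$ we get
\begin{equation}\label{eq:integral}
\int_0^1F(u)\,du\geq\frac12+\frac1{720}-\frac1{5040}=\frac{421}{840}.
\end{equation}

Put $s_n=\dim\cS(n)$. For each nonempty subset of $\{1,\dots,n\}$, choose a basis of the span of the multilinear $\cdot$-monomials in the corresponding variables. By commutativity, the multilinear $\cdot$-monomials in $a_0,a_1,\dots,a_n$ lie in the span of the elements
\[
u_1\cdot(u_2\cdot(\cdots(u_k\cdot a_0)\cdots)),
\]
where $u_1,\dots,u_k$ are chosen basis elements on the blocks of an ordered partition of $\{1,\dots,n\}$. Compare blocks by their smallest elements. If five consecutive blocks are decreasing, then \eqref{eq:identity} expresses the element through lexicographically smaller arrangements of the same $u_i$. Hence
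\[
s_{n+1}\leq\sum_{\pi}e_{|\pi|}\prod_{J\in\pi}s_{|J|},
\]
where $\pi$ runs over the unordered partitions of $\{1,\dots,n\}$.

Let $S(t)=\sum_{m=1}^ns_mt^m/m!$. The preceding inequalities say that $S'$ is bounded coefficientwise by $E(S)$. Let $t_0>0$ be the solution of $S(t_0)=1$. Then $F(S(t))S'(t)\leq1$ on $[0,t_0]$, and integrating gives $t_0\geq421/840$ by \eqref{eq:integral}. Since $s_nt_0^n/n!\leq1$, we obtain
\[
s_n\leq n!\,\Bigl(\frac{840}{421}\Bigr)^n .
\]
On the other hand $\binom{2n-2}{n-1}\geq4^{n-1}/(2n)$, so that
\[
(2n-3)!!=\frac{n!}{2^{n-1}\,n}\binom{2n-2}{n-1}\geq\frac{2^n\,n!}{4n^2}.
\]
Dividing the two estimates proves the proposition.
\end{proof}

\end{document}
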